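# Global Identification and Estimation of Feedback Effects under Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous equations are often estimated from the covariance matrix of the outcomes, with zero restrictions taking the place of instruments. On the unrestricted parameter space, one feedback loop is enough to destroy global identification. We show that stability restores it. Suppose the shocks are uncorrelated with unknown variances and the coefficient matrix $B$ satisfies $\rho(|B|)<1$. Then a pattern of zero restrictions is globally identifying if and only if it allows no two variables to affect each other directly. Longer loops may overlap in any way, and the constant one cannot be raised for any pattern containing a loop. The result extends to correlated shocks and calibrated coefficients. It follows from an entrywise bound on the distance between two structures. The same bound yields an estimator of $d$ coefficients with squared error of order $d/T$, for any number of variables and periods, under unknown heteroskedasticity.

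Keywords: Simultaneous equations; Cyclic structural equation models; Structural vector autoregressions; Global identification; Covariance restrictions; Heteroskedasticity.

## 1 Introduction

Applied studies often measure feedback without external instruments, relying on zero restrictions on the coefficients of a linear system and on the covariances of its shocks. This is the practice in non-recursive structural vector autoregressions (SVARs) (Bernanke, 1986; Sims, 1986; Sims and Zha, 2006), in path models with feedback loops (Bollen, 1989), and in spatial autoregressions without covariates.

The identification problem for these systems goes back at least to Fisher (1966), and two parts of it remain unresolved. First, global identification theory largely stops at recursive systems. Drton et al. (2011) prove that any directed cycle makes the covariance parametrization non-injective. Among contemporaneous exclusion restrictions, the exactly identifying schemes of Rubio-Ramírez et al. (2010) are the triangular ones. Bacchiocchi and Kitagawa (2025) show that non-recursive and calibrated restrictions can leave several isolated solutions, and they carry all of them through inference. To our knowledge, no general condition is known that selects one solution. Second, without a quantitative separation between structures, there is no uniform guarantee for estimating a large feedback system. We resolve both problems for stable systems.

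Our first contribution is a complete characterization of the zero restrictions that globally identify a stable system. Two variables can be linked through three channels: a direct effect in either direction, and correlation between their shocks. We prove that two distinct stable structures with the same covariance matrix must, for some pair of variables, change two of these channels in opposite directions. It follows that a pattern is globally identifying if and only if it is *simple*, meaning that it leaves at most one channel free for each pair. The conclusion holds at every stable parameter value and requires no variation in regimes, non-Gaussianity, or equality of variances.

The closest results are generic or concern special graphs. Brito and Pearl (2002) prove generic identification for simple acyclic patterns, and Foygel et al. (2012) give a sufficient condition for generic identification that permits some cycles. For all simple patterns, Améndola et al. (2020) show that the model has the expected dimension, which gives generic local identification. Wegge (1996) studies systems that lack one restriction per equation. For a single cycle, Boushehrian et al. (2026) show that distinct equivalent structures have reciprocal loop gains, which implies uniqueness of the stable structure for that graph. Stability has also been used to label equations under non-Gaussianity (Lacerda et al., 2008) and under shift interventions (Rothenhäusler et al., 2015). Dettling et al. (2023) obtain the criterion of simplicity for continuous Lyapunov models, where the identifying equations are linear in the coefficients. Our equations are quadratic, and our result covers every graph.

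Our second contribution is an estimation theory. We construct an estimator whose mean squared error for $d$ coefficients is at most a constant times $d/T$, where $T\geq1$ is the number of periods. The constant does not depend on the number of variables, and the shock variances may vary freely between fixed bounds across both units and periods. We give a matching lower bound when $T$ is not too small relative to the connectivity of the graph.

The main technical step is a maximum principle over pairs of variables. Its conclusion is a sign-reversal property in the spirit of Gale and Nikaidô (1965). The estimator combines this result with the zero-diagonal quadratic moments of Kelejian and Prucha (2010) and Lin and Lee (2010), and with the testing construction of Le Cam (1973) and Birgé (2006).

Section 2 states the model and the results. Section 3 shows that the stability condition is sharp, Section 4 applies the results to a monetary SVAR, and Section 5 concludes. All proofs are in the Appendix.

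## 2 Model, Identification, and Estimation

Throughout, absolute values, maxima, minima, and inequalities of matrices are entrywise. We write $\rho(\cdot)$ for the spectral radius, $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_\infty$ for the largest absolute row sum. The diagonal and off-diagonal parts of $A$ are $\operatorname{Diag}(A)$ and $\operatorname{off}(A)$.

### 2.1 Model with Uncorrelated Shocks

Let the $n\times1$ vector $y$ satisfy
$$
y=By+\epsilon,\qquad \operatorname{E}\epsilon=0,\qquad \operatorname{Var}(\epsilon)=\Omega, \tag{1}
$$
where $B$ has zero diagonal and $B_{ij}$ is the direct effect of $y_j$ on $y_i$. Intercepts, exogenous covariates, and lags with unrestricted coefficients can be partialled out, so $y$ may be the innovation of a VAR. With $S=I-B$, the covariance matrix of $y$ is
$$
\Sigma(B,\Omega)=S^{-1}\Omega\,(S^{-1})'. \tag{2}
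$$
We call $(B,\Omega)$ a *structure*. Two structures are *equivalent* if they have the same covariance matrix. For Gaussian shocks this is observational equivalence.

**Assumption 1.** $\Omega$ is diagonal with positive diagonal elements, and $\rho(|B|)<1$.

The condition $\rho(|B|)<1$ is invariant to units of measurement. It holds for every recursive system and whenever $\|B\|_\infty<1$. For $B\geq0$ it is the usual stability condition. For general $B$, it is necessary and sufficient for the variables to converge to equilibrium when they adjust in arbitrary order and with arbitrary bounded delays (Chazan and Miranker, 1969).

A *pattern* is a set $\mathcal D$ of ordered pairs $(i,j)$, $i\neq j$. A structure is supported on $\mathcal D$ if $B_{ij}=0$ for $(i,j)\notin\mathcal D$. The pattern is *simple* if it never contains both $(i,j)$ and $(j,i)$. It is a *tournament* if it contains exactly one of them for each $i\neq j$.

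**Theorem 2.1** (Global Identification). *The map $(B,\Omega)\mapsto\Sigma(B,\Omega)$ is injective on the structures that are supported on $\mathcal D$ and satisfy Assumption 1 if and only if $\mathcal D$ is simple.*

The theorem is a special case of Theorem 2.4 below. It places no restriction on loops of length three or more. The "only if" part concerns identification at every parameter value. A non-simple pattern may still be identified generically when it provides instruments.

Of the $2^{n(n-1)/2}$ tournaments, only $n!$ are recursive. For those, the Cholesky decomposition gives existence as well as uniqueness. The next result extends existence to all tournaments. Following Malioutov et al. (2006), call a positive definite $\Sigma$ *walk-summable* if $K=\Sigma^{-1}$ satisfies $K_{ii}v_i>\sum_{j\neq i}|K_{ij}|v_j$ for all $i$ and some vector $v>0$.

**Theorem 2.2** (Existence). *Let $\mathcal D$ be a tournament and let $\Sigma$ be walk-summable. Then exactly one structure is supported on $\mathcal D$, satisfies Assumption 1, and has covariance matrix $\Sigma$.*

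Some condition on $\Sigma$ is needed, because a three-cycle does not generate all positive definite matrices (see Améndola et al., 2020).

### 2.2 General Model

We now allow $\Omega$ to be any positive definite matrix. Define
$$
M=\Omega^{-1}S,\qquad \Lambda=\operatorname{Diag}(M),\qquad N=I-M\Lambda^{-1}. \tag{3}
$$

**Assumption 2.** The diagonal elements of $M$ are positive, and $\rho(|N|)<1$.

We call a structure *stable* if it satisfies Assumption 2. The stable structures form an open set, and $S=\Omega(I-N)\Lambda$ is invertible on it. When $\Omega$ is diagonal, $\Lambda=\Omega^{-1}$ and $N=\Omega^{-1}B\Omega$, so Assumption 2 reduces to Assumption 1.

In general, the assumption limits feedback and confounding jointly. Let row $i$ of $\Gamma$ contain the coefficients from projecting $\epsilon_i$ on the other shocks. Then $M=\operatorname{Diag}(\Omega^{-1})(I-\Gamma)(I-B)$. If
$$
(1+\|\Gamma\|_\infty)(1+\|B\|_\infty)<2,
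$$
then $M$ is strictly row diagonally dominant with positive diagonal, and Assumption 2 holds.

Consider two stable structures, indexed by 1 and 2. Write $\Delta B=B_1-B_2$, and define $\Delta\Omega$ and $\Delta\Sigma$ in the same way. The scaled changes in the three channels are
$$
E_1=\Delta B\,\Lambda_1^{-1},\qquad E_2=\Lambda_2^{-1}\Delta B',\qquad E_3=\Delta\Omega .
$$
With $E^+$ and $E^-$ denoting positive and negative parts, let
$$
O=\min\{E_1^++E_2^++E_3^+,\ E_1^-+E_2^-+E_3^-\}.
$$
The matrix $O$ measures the extent to which the changes offset one another. Its diagonal is zero. For $i\neq j$, $O_{ij}>0$ if and only if two of $\Delta B_{ij}$, $\Delta B_{ji}$, and $\Delta\Omega_{ij}$ have strictly opposite signs.

**Theorem 2.3** (Inverse Bound). *Any two stable structures satisfy*
$$
|E_1|+|E_2|+|E_3|\ \leq\ 2\,(I-|N_2|')^{-1}\big(|S_2\,\Delta\Sigma\,S_1'|+O\big)(I-|N_1|)^{-1}. \tag{4}
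$$

Appendix B.1 contains the proof. Apart from offsetting within pairs, every change in the structure is therefore visible in the covariance matrix.

A *mixed pattern* specifies which of $B_{ij}$, $B_{ji}$, and $\Omega_{ij}$ are free for each pair $i\neq j$. The others are zero, and the variances $\Omega_{ii}$ are always free. The pattern is *simple* if at most one of the three is free for each pair.

**Theorem 2.4** (Global Identification with Correlated Shocks).

*(i) If two distinct stable structures are equivalent, then for some $i\neq j$, two of $\Delta B_{ij}$, $\Delta B_{ji}$, and $\Delta\Omega_{ij}$ have strictly opposite signs.*

*(ii) The map $(B,\Omega)\mapsto\Sigma(B,\Omega)$ is injective on the stable structures of a mixed pattern if and only if the pattern is simple.*

*(iii) For a simple pattern, this map is a real-analytic embedding. In particular, its Jacobian has full column rank at every stable structure.*

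Part (i) covers more than zero restrictions. Two of the three channels may be fixed at any calibrated values, as Blanchard and Perotti (2002) do for fiscal elasticities. Alternatively, with $\Omega_{ij}$ fixed, the two direct effects may be tied by a known positive ratio. The symmetry restriction of Bhattacharjee and Jensen-Butler (2013) is of this type. Different pairs may be restricted in different ways.

Part (iii) justifies standard inference for fixed $n$. Its proof provides an analytic inverse on an open set of covariance matrices. By the delta method, an asymptotically normal estimator of $\Sigma$ gives an asymptotically normal estimator of every stable structure.

### 2.3 Estimation under Unknown Heteroskedasticity

Suppose we observe $y_t=B_0y_t+\epsilon_t$ for $t=1,\ldots,T$. We allow $n$ to exceed $T$, including the case $T=1$.

**Assumption 3.** The shocks $\epsilon_{it}$ are independent across $i$ and $t$ with mean zero. They satisfy $0<c_\sigma\leq\operatorname{E}\epsilon_{it}^2\leq C_\sigma$ and $\operatorname{E}\exp(\epsilon_{it}^2/C_\epsilon^2)\leq2$.

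**Assumption 4.** $B_0$ belongs to a known set $\mathcal B$ of zero-diagonal matrices with the following properties.

(i) Every $B\in\mathcal B$ satisfies $\rho(|B|)<1$ and $\|(I-|B|)^{-1}\|\leq\kappa$.

(ii) $(B_{ij}-\tilde B_{ij})(B_{ji}-\tilde B_{ji})\geq0$ for all $B,\tilde B\in\mathcal B$ and all $i,j$.

(iii) $\mathcal B$ lies in a union of $L$ affine spaces, each of dimension at most $d$, where $d\geq1$.

Part (i) is a uniform version of stability, and part (ii) rules out offsetting. A simple pattern with $d$ free coefficients has $L=1$. If only the possible direction of each link is known and at most $d$ links are active, then $\log L\leq d\log(en^2/d)$.

Let $d^*=d+\log L$ and $\delta=\sqrt{d^*/T}$. Let $\mathcal N$ be a maximal subset of $\mathcal B$ whose points are more than $\delta$ apart in Frobenius norm. Let $\mathcal V$ be the set of diagonal matrices with diagonal elements in $[c_\sigma,C_\sigma]$. For distinct $B,\tilde B\in\mathcal N$, let $A(B,\tilde B)$ be the element of smallest Frobenius norm in the compact convex set
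$$
\big\{\operatorname{off}\big(S\,\Sigma(\tilde B,\tilde\Omega)\,S'\big):\tilde\Omega\in\mathcal V\big\},\qquad S=I-B. \tag{5}
$$
Define the quadratic moment
$$
h(B,\tilde B)=\frac1T\sum_{t=1}^T(Sy_t)'A(B,\tilde B)(Sy_t).
$$
Because $A(B,\tilde B)$ has zero diagonal, this moment has mean zero when $B_0=B$, whatever the variances. When $B_0=\tilde B$, its mean is at least $\|A(B,\tilde B)\|_F^2$.

We say that $\tilde B$ *rejects* $B$ if $h(B,\tilde B)>\|A(B,\tilde B)\|_F^2/2$. The criterion function is
$$
Q_T(B)=\max\{\|B-\tilde B\|_F:\tilde B\in\mathcal N\text{ rejects }B\},
$$
with $Q_T(B)=0$ if no point rejects $B$. The estimator $\hat B$ minimizes $Q_T$ over $\mathcal N$. It uses the bounds $c_\sigma$ and $C_\sigma$ but does not estimate any variance.

**Theorem 2.5** (Minimax Rate).

*(i) Suppose Assumptions 3 and 4 hold. Then, for all $n$ and $T$,*
$$
\operatorname{E}\|\hat B-B_0\|_F^2\leq C\,\frac{d+\log L}{T},
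$$
*where $C$ depends only on $\kappa$, $c_\sigma$, $C_\sigma$, and $C_\epsilon$.*

*(ii) Let $\mathcal D$ be a simple pattern with $d$ elements and indicator matrix $W$. Let $\mathcal B$ contain all matrices supported on $\mathcal D$ that satisfy Assumption 4(i), where $\kappa\geq4/3$. With standard normal shocks, every estimator $\check B$ satisfies*
$$
\sup_{B_0\in\mathcal B}\operatorname{E}\|\check B-B_0\|_F^2\geq\frac{d}{256\max\{T,\|W\|^2\}}.
$$

The rate $d/T$ is thus optimal when $T\geq\|W\|^2$, and for all $T$ when degrees are bounded. In these cases, neither feedback nor unknown heteroskedasticity affects the rate.

### 2.4 Computation

The estimator $\hat B$ requires a search that is exponential in $d$. We therefore also give a fast method for recovering the structure from its covariance matrix. Suppose Assumption 1 holds and $\mathcal D$ is simple. Let $K=\Sigma^{-1}$, $P=\Omega^{-1}$, and $H=B'PB$. Since $K=P-PB-B'P+H$,
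$$
P_{ii}=K_{ii}-H_{ii},\qquad P_{ii}B_{ij}=H_{ij}-K_{ij}\quad\text{for }(i,j)\in\mathcal D. \tag{6}
$$

Choose closed intervals $\mathcal I_{ij}$ for $(i,j)\in\mathcal D$. For any symmetric $G$, let $P(G)$ be diagonal with elements $(K_{ii}-G_{ii})^+$. If $(i,j)\in\mathcal D$ and $P_{ii}(G)>0$, let $B_{ij}(G)$ be the point of $\mathcal I_{ij}$ closest to $(G_{ij}-K_{ij})/P_{ii}(G)$. Otherwise set $B_{ij}(G)=0$. Starting from $H^{(0)}=0$, iterate
$$
H^{(m+1)}=B(H^{(m)})'\,P(H^{(m)})\,B(H^{(m)}). \tag{7}
$$
Each step costs one matrix product. Chow and Patel (2015) use a related fixed-point method for triangular factorizations.

**Theorem 2.6** (Convergence). *Suppose Assumption 1 holds, $B$ is supported on a simple pattern $\mathcal D$, and one of the following holds.*

*(a) $B\geq0$ and $\mathcal I_{ij}=[0,\infty)$. In this case let $\bar B=B$.*

*(b) $|B|\leq\bar B$ for a known $\bar B$ with $\rho(\bar B)<1$, and $\mathcal I_{ij}=[-\bar B_{ij},\bar B_{ij}]$.*

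*Then, for any $r<1$ and $v>0$ with $\bar Bv\leq rv$,*
$$
v'|H^{(m)}-H|v\leq r^m\,v'|H|v .
$$
*Hence $B(H^{(m)})\to B$ and $P(H^{(m)})\to\Omega^{-1}$ at a geometric rate.*

Any $r\in(\rho(\bar B),1)$ is admissible, with $v=(I-\bar B/r)^{-1}\mathbf 1$. Case (a) covers all stable systems of complements on a simple pattern and needs no tuning parameter.

## 3 Sharpness of the Stability Condition

Two ways of weakening Assumption 1 suggest themselves: raising the threshold, and replacing $|B|$ by $B$. Both fail.

**Proposition 3.1.**

*(i) If $\mathcal D$ contains a directed cycle, then for every $\eta>0$ it supports two distinct equivalent structures with diagonal $\Omega$ and $\rho(|B|)<1+\eta$.*

*(ii) There is a tournament on five variables that supports two distinct equivalent structures with diagonal $\Omega$ and $\|B\|<1$. In particular, both satisfy $\rho(B)<1$.*

The restriction on confounding in Assumption 2 cannot be dropped either. Drton et al. (2011, Corollary 1) exhibit simple acyclic mixed patterns on four variables for which the parametrization is not injective when $\Omega$ ranges over all positive definite matrices with the given zeros. In those examples $\rho(|B|)=0$.

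## 4 Application to a Monetary SVAR

A leading example in Bacchiocchi and Kitagawa (2025) is a New Keynesian system in which inflation $\pi$ depends on the output gap $x$, the output gap on the interest rate $r$, and the interest rate on inflation. This three-cycle has two solutions. Consider its open-economy extension with an exchange rate $q$ and uncorrelated shocks:
$$
\begin{aligned}
\pi&=\beta_1x+\beta_2q+\epsilon_1, & x&=\beta_3r+\beta_4q+\epsilon_2,\\
r&=\beta_5\pi+\epsilon_3, & q&=\beta_6r+\epsilon_4 .
\end{aligned}
$$
The pattern is a tournament with three overlapping loops. No ordering makes it triangular, and single-cycle results do not apply.

Every loop passes through $r$. With $r$ ordered last, the first three leading principal minors of $I-|B|$ equal one. Hence $\rho(|B|)<1$ if and only if $\det(I-|B|)>0$, that is,
$$
|\beta_5|\big(|\beta_1\beta_3|+|\beta_2\beta_6|+|\beta_1\beta_4\beta_6|\big)<1. \tag{8}
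$$
By Theorem 2.1, at most one solution of the ten covariance equations satisfies (8). By Theorem 2.2, exactly one does when the innovation covariance matrix is walk-summable. A researcher who maintains that the absolute loop gains sum to less than one therefore obtains unique impulse responses.

Now add a response $\beta_7x$ to the policy rule, so that $x$ and $r$ affect each other directly. The stability condition adds $|\beta_7|(|\beta_3|+|\beta_4\beta_6|)$ to the left side of (8). If $\beta_7$ is calibrated, Theorem 2.4(i) again gives at most one stable solution. If two calibrations are compared, $O$ vanishes outside the pair $(x,r)$ and is bounded there by a multiple of the change in $\beta_7$. Inequality (4) then bounds the resulting change in every other parameter.

## 5 Conclusion

Feedback loops are known to prevent global identification from second moments. Within stable systems, the only obstruction is offsetting among the channels that link a single pair of variables. Simple patterns are therefore exactly the globally identifying ones, and with independent shocks their coefficients can be estimated at the rate $d/T$ under unknown heteroskedasticity.

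Stability is a maintained restriction, and unstable equivalent structures may exist. Our fast algorithm also requires nonnegative coefficients or known bounds on their magnitudes. Whether every stable system on a simple pattern can be recovered in polynomial time remains open.

# Appendix

## A Preliminaries

### A.1 Nonnegative Matrices

We use the following standard facts (Berman and Plemmons, 1994). For $U\geq0$, $\rho(U)<1$ if and only if $Uv<v$ for some $v>0$. In that case $(I-U)^{-1}=\sum_{m\geq0}U^m\geq I+U$. If $|A|\leq U$, then $\rho(A)\leq\rho(U)$ and $\|A\|\leq\|U\|$.

**Lemma A.1** (Maximum Principle). *Let $U_1,U_2,F\geq0$ be $n\times n$ matrices with $\rho(U_1)<1$ and $\rho(U_2)<1$. Define $\bar Z=(I-U_2)^{-1}F(I-U_1)^{-1}$. Then*
$$
\max\{\bar ZU_1,U_2\bar Z\}+F\leq\bar Z. \tag{9}
$$
*Moreover, any $Z$ with $Z\leq\max\{ZU_1,U_2Z\}+F$ satisfies $Z\leq\bar Z$.*

*Proof.* We have $\bar Z-\bar ZU_1=(I-U_2)^{-1}F\geq F$ and $\bar Z-U_2\bar Z=F(I-U_1)^{-1}\geq F$, which gives (9).

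Let $J$ be the matrix of ones and $V=(I-U_2)^{-1}J(I-U_1)^{-1}\geq J$. By (9) with $J$ in place of $F$, $\max\{VU_1,U_2V\}\leq V-J$. Let $\mu=\max_{i,j}(Z-\bar Z)_{ij}/V_{ij}$ and suppose $\mu>0$. Since $Z\leq\bar Z+\mu V$,
$$
Z\leq\max\{\bar ZU_1,U_2\bar Z\}+F+\mu\max\{VU_1,U_2V\}\leq\bar Z+\mu V-\mu J.
$$
This fails at an entry where the maximum defining $\mu$ is attained. Hence $\mu\leq0$. ∎

### A.2 Concentration of Quadratic Forms

The next lemma is Theorem 1.1 of Rudelson and Vershynin (2013).

**Lemma A.2** (Hanson–Wright Inequality). *Let $\xi$ have independent mean-zero elements with $\operatorname{E}\exp(\xi_i^2/C_\epsilon^2)\leq2$. There is a universal $c>0$ such that, for every nonstochastic matrix $A$ and every $x>0$,*
$$
\Pr\big(|\xi'A\xi-\operatorname{E}\xi'A\xi|\geq x\big)\leq2\exp\Big(-c\min\Big\{\frac{x^2}{C_\epsilon^4\|A\|_F^2},\frac{x}{C_\epsilon^2\|A\|}\Big\}\Big).
$$

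## B Proofs

### B.1 Proof of Theorem 2.3: Inverse Bound

*Proof.* We first derive three linear identities. Let
$$
X=\Delta B\,M_1^{-1},\qquad Y=(\Delta B\,M_2^{-1})',\qquad R=S_2\,\Delta\Sigma\,S_1'.
$$
Since $S_2=S_1+\Delta B$ and $M_k^{-1}=S_k^{-1}\Omega_k$,
$$
S_2\Sigma_1S_1'=S_2S_1^{-1}\Omega_1=\Omega_1+X,\qquad S_2\Sigma_2S_1'=(S_1S_2^{-1}\Omega_2)'=\Omega_2-Y.
$$
Subtracting gives $R=X+Y+E_3$. Next, $M_k=(I-N_k)\Lambda_k$ implies $X(I-N_1)=E_1$ and $(I-N_2')Y=E_2$. Thus
$$
X=XN_1+E_1,\qquad Y=N_2'Y+E_2,\qquad X+Y+E_3=R. \tag{10}
$$

We now bound $X$ and $Y$ entry by entry. Fix $(i,j)$ and write
$$
u=(XN_1)_{ij},\qquad w=(N_2'Y)_{ij},\qquad s=(E_1+E_2+E_3)_{ij}.
$$
By (10), $s=R_{ij}-u-w$. By the definition of $O$, the positive parts of the three numbers $(E_l)_{ij}$ sum to $s^++O_{ij}$, and their negative parts sum to $s^-+O_{ij}$. Each of the three numbers therefore lies within $O_{ij}$ of the segment joining $0$ and $s$.

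It follows that $X_{ij}=u+(E_1)_{ij}$ lies within $O_{ij}$ of the segment joining $u$ and $u+s=R_{ij}-w$. Likewise, $Y_{ij}=w+(E_2)_{ij}$ lies within $O_{ij}$ of the segment joining $w$ and $R_{ij}-u$. With $F=|R|+O$, we obtain
$$
\max\{|X_{ij}|,|Y_{ij}|\}\leq\max\{|u|,|w|\}+F_{ij}.
$$
Hence $Z=\max\{|X|,|Y|\}$ satisfies $Z\leq\max\{Z|N_1|,|N_2|'Z\}+F$. Lemma A.1 gives
$$
Z\leq\bar Z=(I-|N_2|')^{-1}F(I-|N_1|)^{-1}.
$$

Finally,
$$
\sum_{l=1}^3|(E_l)_{ij}|=|s|+2O_{ij}\leq|u|+|w|+2F_{ij}\leq(\bar Z|N_1|+F)_{ij}+(|N_2|'\bar Z+F)_{ij}.
$$
By (9), the right side is at most $2\bar Z_{ij}$. This is (4). ∎

### B.2 Proof of Theorems 2.1 and 2.4: Global Identification

*Proof.* For part (i) of Theorem 2.4, suppose the structures are equivalent and no pair has changes of opposite signs. Then $\Delta\Sigma=0$ and $O=0$. By (4), $E_1=E_3=0$, so the structures coincide.

For part (ii), first suppose the pattern is simple. At most one of the three changes is nonzero for each pair, so injectivity follows from part (i).

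Conversely, suppose two channels are free for the pair $(i,j)$. Consider the following structures, with all unspecified entries as in $(B,\Omega)=(0,I)$:

1. $B_{ij}=t$.
2. $B_{ji}=t/(1+t^2)$, $\Omega_{ii}=1+t^2$, and $\Omega_{jj}=1/(1+t^2)$.
3. $\Omega_{ii}=1+t^2$ and $\Omega_{ij}=\Omega_{ji}=t$.

Each gives $\Sigma_{ii}=1+t^2$, $\Sigma_{ij}=t$, and $\Sigma_{jj}=1$, with the remaining entries as in $I$. For small $t\neq0$ they are distinct, and they are stable because the stable set is open and contains $(0,I)$. At least two of them belong to the pattern, so injectivity fails. Theorem 2.1 is the case in which no $\Omega_{ij}$ with $i\neq j$ is free.

For part (iii), complete the pattern by freeing $\Omega_{ij}$ for every pair that has no free channel. The completed pattern is simple, and its stable structures form an open subset of $\mathbb R^{n(n+1)/2}$. The covariance map is analytic and injective on this set.

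Any two points of the set have $O=0$. By (4), in a neighborhood of each point,
$$
\|\Delta B\|_F+\|\Delta\Omega\|_F\leq C\|\Delta\Sigma\|_F
$$
for some finite $C$. The Jacobian is therefore nonsingular. By the inverse function theorem, the map is an analytic diffeomorphism onto an open set of symmetric matrices. The original pattern corresponds to a linear slice of the domain, and the restriction to that slice is an embedding. ∎

### B.3 Proof of Theorem 2.2: Existence

*Proof.* Uniqueness follows from Theorem 2.1. For existence we use a comparison argument of the kind developed for incomplete Cholesky factorization by Meijerink and van der Vorst (1977).

For symmetric $K$ and $G$, let $P=\operatorname{Diag}(K-G)$. Let $\Psi_{ij}=G_{ij}-K_{ij}$ for $(i,j)\in\mathcal D$, and $\Psi_{ij}=0$ otherwise. Because $\mathcal D$ is a tournament,
$$
K=P-\Psi-\Psi'+G. \tag{11}
$$
When $P$ has positive diagonal, define $f_K(G)=\Psi'P^{-1}\Psi$. If $G=f_K(G)$, then (11) gives $K=(I-B)'P(I-B)$ with $B=P^{-1}\Psi$. It suffices to find a fixed point with $\rho(|B|)<1$.

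First consider $\bar K=\operatorname{Diag}(K)-|\operatorname{off}(K)|$, which satisfies $\bar Kv>0$ for some $v>0$. Set $G_0=0$ and $G_{m+1}=f_{\bar K}(G_m)$, with associated matrices $P_m$ and $\Psi_m$. We show by induction that the $G_m$ are nonnegative and nondecreasing, and that
$$
(P_m-\Psi_m)v\geq\bar Kv>0. \tag{12}
$$
For $m=0$, (11) gives $(P_0-\Psi_0)v=\bar Kv+\Psi_0'v\geq\bar Kv$.

Suppose the claims hold up to $m$. Then $\Psi_m\geq0$, and (12) implies that $P_m$ has positive diagonal, so $G_{m+1}$ is defined. Clearly $G_1\geq G_0$. For $m\geq1$, we have $\Psi_m\geq\Psi_{m-1}$ and $P_m\leq P_{m-1}$, so $G_{m+1}\geq G_m$. By (12),
$$
G_{m+1}v=\Psi_m'P_m^{-1}\Psi_mv\leq\Psi_m'v\leq\Psi_{m+1}'v .
$$
Equation (11) then gives
$$
(P_{m+1}-\Psi_{m+1})v=\bar Kv+\Psi_{m+1}'v-G_{m+1}v\geq\bar Kv,
$$
which completes the induction.

By (12), the diagonal of $P_m$ is bounded away from zero and $\Psi_mv\leq P_0v$. Hence $G_m$ increases to a finite limit $\bar G=f_{\bar K}(\bar G)$. The associated matrices $\bar P$ and $\bar\Psi$ satisfy $\bar P^{-1}\bar\Psi v<v$, so $\rho(\bar P^{-1}\bar\Psi)<1$.

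Now return to $K$. For symmetric $G$ with $|G|\leq\bar G$, the associated matrices satisfy $P\geq\bar P$ and $|\Psi|\leq\bar\Psi$. Therefore $|f_K(G)|\leq\bar G$. By Brouwer's theorem, $f_K$ has a fixed point in this compact convex set. At the fixed point $|B|\leq\bar P^{-1}\bar\Psi$, and hence $\rho(|B|)<1$. ∎

### B.4 Proof of Theorem 2.5: Minimax Rate

In this subsection, $c_1,c_2,C_1,C_2$ are positive constants that depend only on $\kappa$, $c_\sigma$, $C_\sigma$, and $C_\epsilon$. For $B\in\mathcal B$, we have $|S|\leq I+|B|\leq(I-|B|)^{-1}$ and $|S^{-1}|\leq(I-|B|)^{-1}$. Thus $\|S\|\leq\kappa$ and $\|S^{-1}\|\leq\kappa$. In particular, $\mathcal B$ is bounded and $\mathcal N$ is finite.

#### B.4.1 Preliminary Lemma

**Lemma B.1.** *Let $B,\tilde B\in\mathcal B$ and $\tilde\Omega\in\mathcal V$, and let $U=\operatorname{off}(S\,\Sigma(\tilde B,\tilde\Omega)S')$. Then $\|U\|\leq C_1$ and $\|U\|_F\geq c_1\|B-\tilde B\|_F$.*

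*Proof.* Write $\tilde\Sigma=\Sigma(\tilde B,\tilde\Omega)$ and $\Omega=\operatorname{Diag}(S\tilde\Sigma S')$. The eigenvalues of $S\tilde\Sigma S'$, and hence those of $\Omega$, lie in $[c_\sigma\kappa^{-4},C_\sigma\kappa^4]$. Since $U=S\tilde\Sigma S'-\Omega$, the first bound follows.

Apply Theorem 2.3 with $(\tilde B,\tilde\Omega)$ as structure 1 and $(B,\Omega)$ as structure 2. Both are stable. Both shock covariance matrices are diagonal, so Assumption 4(ii) gives $O=0$. We also have $\Delta\Sigma=S^{-1}U(S^{-1})'$, so $\|S_2\Delta\Sigma S_1'\|_F\leq\kappa^2\|U\|_F$.

The matrices $(I-|N_k|)^{-1}=\Omega_k^{-1}(I-|B_k|)^{-1}\Omega_k$ have spectral norms bounded by constants. Finally, $E_1=(\tilde B-B)\tilde\Omega$, so $\|E_1\|_F\geq c_\sigma\|B-\tilde B\|_F$. Taking Frobenius norms in (4) gives the second bound. ∎

#### B.4.2 Proof of the Theorem

*Proof of part (i).* Choose $B^*\in\mathcal N$ with $\|B^*-B_0\|_F\leq\delta$. Let $\bar\Omega=T^{-1}\sum_t\operatorname{Var}(\epsilon_t)\in\mathcal V$ and $\Sigma^*=\Sigma(B^*,\bar\Omega)$.

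We first control the means of the moments. The inverses of $I-B_0$ and $I-B^*$ differ by at most $\kappa^2\delta$ in Frobenius norm. Hence $\|\Sigma(B_0,\bar\Omega)-\Sigma^*\|_F\leq2C_\sigma\kappa^3\delta$. For any distinct $B,\tilde B\in\mathcal N$ and $A=A(B,\tilde B)$, it follows that
$$
\big|\operatorname{E}h(B,\tilde B)-\operatorname{tr}(AS\Sigma^*S')\big|\leq C_2\,\delta\|A\|_F. \tag{13}
$$

Let $x\geq\max\{1,4C_2/c_1\}$, and call $B\in\mathcal N$ *distant* if $\|B-B^*\|_F>x\delta$. Fix a distant $B$. By Lemma B.1, both $A=A(B^*,B)$ and $A=A(B,B^*)$ satisfy
$$
\|A\|\leq C_1,\qquad\|A\|_F\geq c_1\|B-B^*\|_F\geq4C_2\delta .
$$
In both cases the right side of (13) is at most $\|A\|_F^2/4$.

For $A=A(B^*,B)$, the trace in (13) is $\operatorname{tr}(A\bar\Omega)=0$. Therefore $\operatorname{E}h(B^*,B)\leq\|A\|_F^2/4$.

For $A=A(B,B^*)$, the trace equals $\operatorname{tr}(AU)$, where $U=\operatorname{off}(S\Sigma^*S')$ belongs to the convex set (5). Since $A$ is the element of smallest norm in that set, $\operatorname{tr}(AU)\geq\|A\|_F^2$. Therefore $\operatorname{E}h(B,B^*)\geq3\|A\|_F^2/4$.

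Consequently, if $B$ rejects $B^*$ or $B^*$ fails to reject $B$, then one of the two moments deviates from its mean by at least $\|A\|_F^2/4$. Each moment is a quadratic form in the $nT$ shocks. Its matrix has squared Frobenius norm at most $\kappa^8\|A\|_F^2/T$ and spectral norm at most $\kappa^4C_1/T$. By Lemma A.2, the probability that either error occurs is at most
$$
4\exp\big(-c_2T\|B-B^*\|_F^2\big). \tag{14}
$$

We next sum over distant points. For $j\geq1$, a volume comparison within each affine space shows that the number of points of $\mathcal N$ within $(j+1)x\delta$ of $B^*$ is at most
$$
L\{1+2(j+1)x\}^d\leq(5jx)^{d^*}.
$$
Since $T\delta^2=d^*\geq1$, the probability of an error for some distant point is at most
$$
4\sum_{j\geq1}\exp\big[d^*\{\log(5jx)-c_2j^2x^2\}\big]\leq\exp(-c_2x^2/2)
$$
for all $x$ larger than a constant.

If no error occurs, then $Q_T(B^*)\leq x\delta$, while $Q_T(B)\geq\|B-B^*\|_F>x\delta$ for every distant $B$. Thus $\hat B$ is not distant, and
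$$
\Pr\big(\|\hat B-B_0\|_F>(x+1)\delta\big)\leq\exp(-c_2x^2/2).
$$
Integrating this tail bound proves part (i).

*Proof of part (ii).* We use Assouad's method (Tsybakov, 2009, Chapter 2). Let $\tau=\frac14\max\{T,\|W\|^2\}^{-1/2}$, and consider the $2^d$ matrices supported on $\mathcal D$ with free entries in $\{0,\tau\}$. Each satisfies $\|\,|B|\,\|\leq1/4$, so $\|(I-|B|)^{-1}\|\leq4/3$ and $B\in\mathcal B$.

Suppose $B$ and $\tilde B$ differ only in entry $(i,j)$. With $e_i$ the $i$th unit vector, $\tilde SS^{-1}=I\pm\tau e_ie_j'S^{-1}$. Let $u=\pm\tau(S^{-1})_{ji}$, so that $|u|\leq4\tau/3\leq1/3$. The Kullback–Leibler divergence between the two sample distributions is
$$
T\Big[\tfrac12\big(\|\tilde SS^{-1}\|_F^2-n\big)-\log\det(\tilde SS^{-1})\Big]
=T\Big[u-\log(1+u)+\tfrac{\tau^2}{2}\|e_j'S^{-1}\|^2\Big].
$$
Since $u-\log(1+u)\leq u^2$, this is at most $8T\tau^2/3\leq1/6$. By Pinsker's inequality, the total variation distance is less than $1/2$.

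Under the uniform prior on these matrices, any rule for deciding whether a given entry is $0$ or $\tau$ therefore errs with probability at least $1/4$. Rounding $\check B_{ij}$ to the nearer value is such a rule, and an error implies a squared loss of at least $\tau^2/4$. Summing over the $d$ entries gives an average risk of at least $d\tau^2/16$, which is the stated bound. ∎

### B.5 Proof of Theorem 2.6: Convergence

*Proof.* First suppose that $B_{ij}\in\mathcal I_{ij}\subseteq[-\bar B_{ij},\bar B_{ij}]$ for all $(i,j)\in\mathcal D$, as in case (b). Let $f(G)=B(G)'P(G)B(G)$. By (6), $f(H)=H$. We show that $f$ is a contraction.

Fix a row $k$. Write $p=K_{kk}-G_{kk}$, and write $\psi_i=G_{ki}-K_{ki}$ for $(k,i)\in\mathcal D$. If $(k,i)$ and $(k,j)$ belong to $\mathcal D$, the contribution of row $k$ to $f(G)_{ij}$ is $g=p^+b_ib_j$, where $b_i=B_{ki}(G)$. Otherwise the contribution is zero.

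For fixed $p$, the quantity $p^+b_i$ is 1-Lipschitz in $\psi_i$. Changing $\psi$ to $\tilde\psi$ therefore changes $g$ by at most
$$
\bar B_{kj}|\psi_i-\tilde\psi_i|+\bar B_{ki}|\psi_j-\tilde\psi_j|.
$$
For fixed $\psi$, the function $g$ is continuous in $p$ and vanishes for $p\leq0$. For $p>0$ it is piecewise smooth. Its derivative is $-b_ib_j$ if neither factor is truncated, zero if exactly one is, and $b_ib_j$ if both are. Thus $g$ is Lipschitz in $p$ with constant $\bar B_{ki}\bar B_{kj}$.

Let $G$ and $\tilde G$ be symmetric, and put $D=|G-\tilde G|$. Multiplying these bounds by $v_iv_j$, summing over $i,j,k$, and using $\bar Bv\leq rv$ gives
$$
v'|f(G)-f(\tilde G)|v\leq2r\sum_{(k,i)\in\mathcal D}D_{ki}v_kv_i+r^2\sum_kD_{kk}v_k^2\leq r\,v'Dv. \tag{15}
$$
The last inequality holds because $D$ is symmetric and $\mathcal D$ contains each pair in at most one order. Iterating (15) with $\tilde G=H$ proves the bound in case (b).

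In case (a), suppose $0\leq H^{(m)}\leq H$, which holds for $m=0$. By (6),
$$
P(H^{(m)})\geq P,\qquad 0\leq P(H^{(m)})B(H^{(m)})\leq PB,\qquad 0\leq B(H^{(m)})\leq B.
$$
Hence $0\leq H^{(m+1)}\leq B'PB=H$. By induction, the iterates coincide with those obtained from the intervals $[0,B_{ij}]$, to which (15) applies with $\bar B=B$.

In both cases, $B(G)$ and $P(G)$ are Lipschitz near $G=H$ because $P(H)=\Omega^{-1}$ has positive diagonal. They therefore converge at the same geometric rate. ∎

### B.6 Proof of Proposition 3.1: Sharpness

*Proof.* For part (i), set all coefficients outside the cycle to zero and give the variables outside it unit shock variances. Let $\Pi$ be the permutation matrix of the cycle. For $b\neq0$,
$$
(I-b\Pi)'(I-b\Pi)=(1+b^2)I-b(\Pi+\Pi')=b^2(I-b^{-1}\Pi)'(I-b^{-1}\Pi). \tag{16}
$$
Thus $(b\Pi,I)$ and $(b^{-1}\Pi,b^{-2}I)$ are equivalent on the cycle. For $1<b<1+\eta$ they are distinct, and both satisfy $\rho(|B|)<1+\eta$.

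For part (ii), let $\Pi$ be the cyclic shift of order five. For $a>0$, define $B_a$ by
$$
I-B_a=(I+a\Pi)(I-\Pi/2),\qquad\text{so that}\qquad B_a=(\tfrac12-a)\Pi+\tfrac a2\Pi^2 .
$$
Since $\Pi'=\Pi^4$ and $(\Pi^2)'=\Pi^3$, the supports of $\Pi$ and $\Pi^2$ together form a tournament. The matrix $I-B_a$ is invertible because $-1/a$ and $2$ are not fifth roots of unity. By (16) with $b=-a$, the structures $(B_a,I)$ and $(B_{1/a},a^{-2}I)$ are equivalent.

The matrix $B_1=(\Pi^2-\Pi)/2$ is normal, and its eigenvalues have moduli $\sin(\pi k/5)$ for $k=0,\ldots,4$. Hence $\|B_1\|=\sin(2\pi/5)<1$. By continuity, $\|B_a\|<1$ and $\|B_{1/a}\|<1$ for all $a$ sufficiently close to one. For $a\neq1$, the two structures are distinct. ∎
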